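# The solar neutrino day-night effect: what a single line determines and future scenarios

Claude

*Autonomous unpublished manuscript*

**Abstract.** The day-night asymmetry of the ⁷Be line separates the LMA and LOW solutions once models of the Sun and of the Earth are supplied. We prove that the nadir-angle distribution of the same line separates any two points of the mixing plane, even when the flux, the conversion in the Sun, the background and all terrestrial densities are unknown. We assume incoherent incoming mass states and a spherical Earth with two homogeneous outer shells. Outside a discrete set of energies, the same data determine the piecewise analytic density underneath. We extend the determination of the mixing parameters to three flavors, to lines of unknown shape and, with three energies, to a crust that is not layered. These are exact uniqueness results, and no data are fitted.

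## 1 Introduction

Forty years have passed since it was realized that solar neutrinos can change flavor inside the Earth, so that a detector counts them at different rates by day and by night [1,2].

In 2002 Aliani, Antonelli, Ferrari, Picariello and Torrente-Lujan [3] found two regions of the mixing plane still allowed at 90% C.L., the LMA and LOW solutions. They argued that Borexino could choose between them by combining the ⁷Be rate with its day-night asymmetry. The experiment later did so [4].

That test distinguishes two distant regions and takes models of the Sun and of the Earth as input. We ask how much survives when these inputs become unknowns. Could a different mixing angle be imitated by a different flux, a different conversion in the Sun and a different density?

We show that it cannot, provided the night rate is resolved in nadir angle. One energy and one detector fix $\Delta m^2$ and $\theta$, including the octant, through closed formulas valid to all orders in the matter potential. The result concerns the exact expected rate and does not reduce the present experimental errors.

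## 2 Information from the day-night effect

### 2.1 History of the problem

Analytic treatments of regeneration in a given Earth model can be found in [5,6]. Borexino measured the asymmetry $0.001\pm0.012\pm0.007$, which excludes LOW at more than $8.5\sigma$ [4].

The closest work to ours is that of Ioannisian, Smirnov and Wyler [7]. They proposed using the nadir-angle oscillations of the ⁷Be line to measure $\Delta m^2_{21}$, the line width and terrestrial structures. Their sensitivity estimates use adiabatic conversion in the Sun, a given Earth profile and perturbation theory in the potential.

Akhmedov, Tórtola and Valle [8] inverted the regeneration factor using its energy dependence, with known mixing parameters and to lowest order in the potential. Ilmavirta [9] proved uniqueness of a position-dependent Hamiltonian from "ideal data", which fix the whole evolution matrix up to a phase. He pointed out that neutrino experiments do not provide such data. Here we use one flavor probability and an initial state of unknown composition.

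### 2.2 The post JUNO situation

JUNO now finds [10]

$$\sin^2\theta_{12}=0.3036\pm0.0064,\qquad \Delta m^2_{21}=(7.388\pm0.078)\times10^{-5}\ {\rm eV}^2 .$$

In the current global fits the octant of $\theta_{12}$ still comes from matter effects in the Sun [11]. To our knowledge, no earlier work proves that the day-night effect at one energy determines the mixing parameters and the density together.

## 3 Analysis of the night-time rate

### 3.1 Hypotheses

As in [3], we begin with two flavors. Put

$$k=\frac{\Delta m^2}{2E}>0,\qquad \gamma=\cos2\theta,\qquad S=\sin2\theta,\qquad 0<\theta<\frac\pi2 .$$

The mass states arrive incoherently, with arbitrary steady fluxes $\phi_1\ne\phi_2$. Incoherence covers the LMA, SMA and LOW regions, but not the vacuum solution. For elastic scattering or a charged current reaction, the night rate is

$$R=b+C\,P_{2e},\qquad C\neq0. \tag{1}$$

Here $P_{2e}$ is the $\nu_2\to\nu_e$ probability in the Earth and $C\propto\phi_2-\phi_1$. The unknown constants $b$ and $C$ contain all the solar physics, cross sections, efficiencies and steady backgrounds.

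The Earth consists of finitely many spherical shells. On each closed shell the potential $V=\sqrt2G_FN_e$ is an analytic function of the radius. An *interface* is a radius $r_j$ where the analytic expression changes. The number and positions of the interfaces are unknown. The detector lies in the outermost shell, at a known radius $r_d\le R_\oplus$.

We call the crust *layered* if the two outer shells have constant potentials $V_0\ne V_1$, both positive. The PREM model [12], with its ocean replaced by upper crust, is of this kind.

For nadir angle $\eta$, let $a=r_d\cos\eta$ and measure $x$ from the midpoint of the chord. Along the chord,

$$u\equiv r_d^2-r^2=a^2-x^2 .$$

The neutrino first crosses a length $d=\sqrt{a^2+R_\oplus^2-r_d^2}-a$ of the outer shell, and then the symmetric segment $-a\le x\le a$. It passes below the interface $r_j$ when $a>a_j=\sqrt{r_d^2-r_j^2}$.

The data are the function $R(a)$ on $0<a<a_{\max}$. They *determine* a quantity if all admissible models with these data agree on it. A tilde denotes a second such model.

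### 3.2 The exact probability

We use the standard spin representation and the reflection symmetry of the chord. Let $\mathbf B$ and $\mathbf e$ be the Bloch vectors of $\nu_2$ and $\nu_e$, so that $\mathbf B\cdot\mathbf e=-\gamma$. Let $\hat{\mathbf y}$ be a unit vector orthogonal to both. States precess with angular velocity

$$\boldsymbol\Omega=k\mathbf B+V\mathbf e,\qquad \omega^2\equiv|\boldsymbol\Omega|^2=k^2-2\gamma kV+V^2. \tag{2}$$

Let $T(x)$ be the rotation from the midpoint to $x$, and let $J$ be the rotation by $\pi$ about $\hat{\mathbf y}$. Since $V$ is even in $x$ and $J\boldsymbol\Omega=-\boldsymbol\Omega$,

$$T(-x)=JT(x)J. \tag{3}$$

With $\mathbf n=T(a)\hat{\mathbf y}$, the symmetric segment therefore acts as $T(a)T(-a)^{-1}=(2\mathbf n\mathbf n^T-1)J$. If $\mathbf B'$ is the image of $\mathbf B$ after the initial length $d$, then

$$P_{2e}=\tfrac12(1+\mathbf e\cdot\mathbf B')+(J\mathbf B'\cdot\mathbf n)(\mathbf e\cdot\mathbf n). \tag{4}$$

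The precession equation gives $T(x)\hat{\mathbf y}=y\,\hat{\mathbf y}+(kg\mathbf B+h\mathbf e)\times\hat{\mathbf y}$, where $y(0)=1$ and

$$g=\int_0^x y\,dx',\qquad h=\int_0^x Vy\,dx',\qquad y'=-k(k-\gamma V)g-(V-\gamma k)h. \tag{5}$$

For $d=0$, Eq. (4) becomes

$$P_{2e}-\sin^2\theta=kS^2\,gh\,\big|_{x=a}. \tag{6}$$

### 3.3 The lengths in different shells are independent

For $a_1<a<a_2$, each half of the symmetric segment has length $s=\sqrt{a^2-a_1^2}$ in the second shell and $\ell=a-s$ in the first. We need the following classical fact.

**Lemma.** *The functions $e^{i(\alpha_1\ell+\alpha_2s+\alpha_3d)}$, for distinct real triples $\alpha$, are linearly independent over the algebraic functions of $a$, on any interval with $a>a_1$. For a surface detector, $d$ is omitted.*

*Proof.* A nontrivial combination of $\ell,s,d$ either has a branch point or is a nonzero multiple of $a$, so it is not constant.

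Take a shortest nontrivial relation and divide by its first term. This gives $1+\sum f_je^{i\varphi_j}=0$, with $f_j\neq0$ algebraic and $\varphi_j$ algebraic and nonconstant. Its derivative is a shorter relation, so each $f_je^{i\varphi_j}$ is constant and $e^{i\varphi_j}$ is algebraic. This is impossible, because $\varphi_j$ has a pole on its Riemann surface, where the exponential has an essential singularity. ∎

The same proof applies to $a$ and $d$ when $a<a_1$.

For a layered crust, the rate on $(a_1,a_2)$ is a finite sum $F(\ell,s,d)$ of these exponentials. By the Lemma, the data fix $F$ for *independent* values of the three lengths, including values that no chord realizes. We shall use

$$D(\ell,s)=F(\ell,s,0)-F(0,0,0).$$

## 4 What a single line determines

### 4.1 The mixing parameters

**Theorem 1.** *Among models with a layered crust, the rate at one known energy, with $a_{\max}>a_1$, determines $\Delta m^2$, $\theta$, $V_0$, $V_1$, $r_1$, $b$ and $C$.*

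*Proof.* Let $\boldsymbol\Omega_j$ and $\omega_j$ refer to $V_j$, and let $\delta$ be the angle between $\boldsymbol\Omega_0$ and $\boldsymbol\Omega_1$. With $\Delta=V_1-V_0$,

$$\sin\delta=\frac{kS|\Delta|}{\omega_0\omega_1}\neq0. \tag{7}$$

Put $\psi=\omega_0\ell$ and $\chi=\omega_1s$. In the second shell $y=\cos\omega_1x$. In the first,

$$y=\cos\chi\,\cos\omega_0(x-s)-\cos\delta\,\sin\chi\,\sin\omega_0(x-s).$$

Equation (6) then gives

$$D=CkS^2\left(\frac{\sin\chi}{\omega_1}+\frac{I}{\omega_0}\right)\left(\frac{V_1\sin\chi}{\omega_1}+\frac{V_0I}{\omega_0}\right), \tag{8}$$

$$I=\cos^2\tfrac\delta2\,\sin(\psi+\chi)+\sin^2\tfrac\delta2\,\sin(\psi-\chi)-\cos\delta\,\sin\chi .$$

In particular,

$$D(\ell,0)=A_0\sin^2\psi,\qquad D(0,s)=A_1\sin^2\chi,\qquad A_j=\frac{CkS^2V_j}{\omega_j^2}.$$

The coefficients of $\cos(2\psi\pm2\chi)$ in $D$ are $-A_\pm/2$, with $A_+=A_0\cos^4(\delta/2)$ and $A_-=A_0\sin^4(\delta/2)$.

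Suppose that $\tilde a_1>a_1$. Just beyond $a_1$, the second rate depends only on $\ell+s$ and $d$. The Lemma then gives $D(0,s)=D(s,0)$, and the terms of order $s^2$ give $V_1=V_0$, a contradiction. Exchanging the two models, we conclude that $\tilde a_1=a_1$.

Both models therefore have the same $D$, and hence the same $\omega_0,\omega_1,A_0,A_1,A_+$. Since $\boldsymbol\Omega_1-\boldsymbol\Omega_0=\Delta\,\mathbf e$,

$$\frac{V_1}{V_0}=\frac{A_1\omega_1^2}{A_0\omega_0^2},\qquad \cos\delta=2\sqrt{\frac{A_+}{A_0}}-1,\qquad \Delta^2=\omega_0^2+\omega_1^2-2\omega_0\omega_1\cos\delta. \tag{9}$$

These relations fix the positive numbers $V_0$ and $V_1$. Equation (2), written for both shells, now yields

$$2k\cos2\theta=V_0+V_1-\frac{\omega_1^2-\omega_0^2}{V_1-V_0},\qquad k^2=\omega_0^2-V_0^2+V_0\,(2k\cos2\theta). \tag{10}$$

This fixes $k$ and $\theta$. Finally, $A_0$ gives $C$, and $F(0,0,0)=b+C\sin^2\theta$ gives $b$. ∎

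Two homogeneous shells cannot be replaced by one. For a homogeneous Earth and a surface detector, the rate is a constant plus $A_0\sin^2\omega_0a$. Every $\theta$ reproduces it with suitable $k$, $V_0$, $b$ and $C$. The condition $\phi_1\ne\phi_2$ is also necessary, since otherwise the rate is constant.

**The Fisher matrix of the seven parameters is nonsingular** on any closed window of positive length inside $(a_1,a_2)$. To see this, suppose a first-order variation, denoted by a dot, leaves $R$ unchanged. By the Lemma, each term $Ae^{i\varphi}$ of $F$ obeys $\dot A+iA\dot\varphi=0$.

Since $A_-\ne0$, some term with $\varphi=2\psi-2\chi+j\omega_0d$, $j$ an integer, has $A\neq0$. Its $\dot\varphi$ must then be independent of $a$. Now $\dot s=-a_1\dot a_1/s$, and the functions $1,a,s,1/s$, together with $d$ when present, are linearly independent. Thus $\dot\omega_0=\dot\omega_1=\dot a_1=0$. All the $\dot A$ then vanish, and so does the whole variation, by (9) and (10).

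### 4.2 The density of the Earth

Write $V=v(u)$ and fix $u_0>0$. Let $v_-$ and $v_+$ be the analytic expressions of $v$ just before and just after $u_0$. They coincide unless $u_0$ is an interface. In this subsection $s=\sqrt{a^2-u_0}$.

Let $T_-$ be the rotation $T(a)$ computed as if $v_-$ continued to hold beyond $u_0$. Let $W_\pm(s)$ be the rotations from $x=0$ to $x=s$ in the potentials $v_\pm(u_0+s^2-x^2)$. Then $\mathbf n=T_-\mathbf m$, and the last term of (4) is

$$\Pi=(\mathbf p\cdot\mathbf m)(\mathbf q\cdot\mathbf m), \tag{11}$$

where

$$\mathbf m=W_-^{-1}W_+\hat{\mathbf y},\qquad \mathbf p=T_-^{-1}J\mathbf B',\qquad \mathbf q=T_-^{-1}\mathbf e .$$

We call an interface *regular* if

$$\kappa\equiv\Big[p_y\,\mathbf q\cdot(\mathbf e\times\hat{\mathbf y})+q_y\,\mathbf p\cdot(\mathbf e\times\hat{\mathbf y})\Big]_{s=0}\ne0 .$$

At a density jump this means that the rate has a square-root cusp, as Eq. (12) below shows.

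**Theorem 2.** *In the setting of Theorem 1, suppose that the deeper interfaces of the true Earth are regular. Then the rate determines $V(r)$ at every radius reached by the chords. The competing model need not have regular interfaces. For each Earth and each $\theta$, regularity fails at most on a discrete set of values of $k$.*

*Proof.* We first establish three facts.

*(a) Parity.* Solutions of analytic linear differential equations depend analytically on parameters and endpoints. Hence, near $s=0$, the vectors $\mathbf p,\mathbf q$ are analytic in $s^2$ and $\mathbf m$ is analytic in $s$. Equation (3) gives $\mathbf m(-s)=J\mathbf m(s)$. In the decomposition $\mathbf m=m_y\hat{\mathbf y}+\mathbf m_\perp$, therefore, $m_y$ is even with $m_y(0)=1$, and $\mathbf m_\perp$ is odd.

*(b) Leading difference.* Suppose $\tilde v_+-v_+=c(u-u_0)^j+\dots$ with $c\ne0$. All rotations over the central segment are $1+O(s)$, so variation of constants gives

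$$\tilde{\mathbf m}-\mathbf m=c'\,s^{2j+1}\,\mathbf e\times\hat{\mathbf y}+O(s^{2j+2}),\qquad c'=c\int_0^1(1-t^2)^j\,dt\ne0. \tag{12}$$

*(c) Neither $J\mathbf B'\cdot\mathbf n$ nor $\mathbf e\cdot\mathbf n$ vanishes on an interval.* For $a<a_1$, both are exponential sums in $a$ and $d$. At $d=0$ they are nonzero multiples of $\sin\omega_0a$, so the Lemma proves the claim there.

Both factors are analytic between consecutive $a_j$. Suppose the first vanished on $(a_j,a_{j+1})$, and take $u_0=a_j^2$. The even part of $\mathbf p\cdot\mathbf m\equiv0$ gives $p_y\equiv0$. But $p_y$ is the analytic continuation of the same factor from the preceding interval, so induction excludes this. The second factor is treated in the same way.

We can now compare two models with equal data. By Theorem 1 they share $k,\theta,b,C$ and the outer shell. Suppose that their profiles first differ at $u_0<a_{\max}^2$. They then share $\mathbf p$ and $\mathbf q$. The identity $\tilde\Pi=\Pi$ holds for small $s>0$, and by (a) also for small $s<0$.

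If $u_0$ is a true interface, (12) gives

$$\tilde\Pi-\Pi=c'\kappa\, s^{2j+1}+O(s^{2j+2}),$$

which contradicts $\kappa\neq0$.

If $u_0$ is not a true interface, then $\mathbf m=\hat{\mathbf y}$. Put $p_1=\mathbf p\cdot\tilde{\mathbf m}_\perp$ and $q_1=\mathbf q\cdot\tilde{\mathbf m}_\perp$. Using $\tilde m_y^2=1-|\tilde{\mathbf m}_\perp|^2$, the odd and even parts of $\tilde\Pi=\Pi$ become

$$p_yq_1+q_yp_1=0,\qquad p_1q_1=p_yq_y|\tilde{\mathbf m}_\perp|^2 .$$

Squaring the first equation and inserting the second, we obtain

$$(p_yq_1)^2+(q_yp_1)^2+2(p_yq_y)^2|\tilde{\mathbf m}_\perp|^2=0. \tag{13}$$

By (c), the analytic function $p_yq_y$ is not identically zero. Hence $\tilde{\mathbf m}_\perp\equiv0$, which contradicts (12). The two profiles are therefore equal.

It remains to prove the last assertion. At a fixed interface, $\kappa$ is an entire function of $k$. For large $k$, pass to the frame rotating about $\mathbf B$ with angular velocity $k-\gamma V$. The remaining field oscillates rapidly.

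One integration by parts in each shell shows that, up to $O(1/k)$, we have $\mathbf B'=\mathbf B$ and $T_-$ is the rotation about $\mathbf B$ by $\Phi=ka-\gamma\int_0^aV\,dx$. Thus $\kappa=S^2\sin\Phi+O(1/k)$. This function is not identically zero, so its zeros are isolated. ∎

### 4.3 Three flavors

Let $K={\rm diag}(m_j^2/2E)$, $P=|\nu_e\rangle\langle\nu_e|$ and $H_j=K+V_jP$. Rephasing the mass states makes these matrices real. The rate is $b+{\rm tr}(\rho\,\mathcal U^\dagger P\,\mathcal U)$, where $\mathcal U$ is the evolution operator and the unknown diagonal matrix $\rho$ is proportional to the three fluxes.

Let $\lambda_\alpha$ be the eigenvalues of $H_0$, and let $e_\alpha$ be the components of $\nu_e$ in its eigenbasis. We assume that the true model satisfies three conditions:

1. One of the two gaps between consecutive $\lambda_\alpha$ exceeds four times the other.
2. The $e_\alpha^2$ are not all equal.
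3. $D(\ell,0)$ contains three distinct positive frequencies and has a nonzero second derivative at $\ell=0$.

The measured parameters satisfy the first two conditions at the ⁷Be energy. The third then excludes only four planes in the space of fluxes.

**Theorem 3.** *Under these conditions, among all three-flavor models with a layered crust, the rate at one known energy, with $a_{\max}>a_1$, determines $\Delta m^2_{21}$, $\Delta m^2_{31}$ with its sign, $\theta_{12}$, $\theta_{13}$, $V_0$, $V_1$ and $r_1$.*

*Proof.* A short homogeneous path of length $L$ changes the rate by

$$VL^2\sum_j\rho_{jj}|U_{ej}|^2\,\big(K_{jj}-{\rm tr}\,KP\big)+O(L^4).$$

The leading term is proportional to $V$ and is nonzero by condition 3. As in Theorem 1, the data therefore fix $a_1$, the function $D$ and the ratio $V_1/V_0$.

Put $c_{\alpha\beta}=e_\alpha\rho_{\alpha\beta}e_\beta$. Up to a constant,

$$D(a,0)=2\sum_{\alpha<\beta}c_{\alpha\beta}\cos\big[2(\lambda_\beta-\lambda_\alpha)a\big].$$

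All three frequencies are present. We can thus label the second model so that $\tilde\lambda_\alpha=\epsilon\lambda_\alpha+{\rm const}$, with $\epsilon=\pm1$, and $\tilde c_{\alpha\beta}=c_{\alpha\beta}\ne0$ for $\alpha\ne\beta$.

At $d=0$, write $\mathcal U=e^{-iH_0a}\,\Gamma\,e^{-iH_0a}$, where $\Gamma=e^{iH_0s}e^{-2iH_1s}e^{iH_0s}$. Since $\Gamma(-s)=\Gamma(s)^{-1}$, its logarithm is odd in $s$, and $\Gamma=e^{-2is\Delta P}+O(s^3)$. Hence

$$D(a-s,s)-D(a,0)=4s\Delta\,{\rm Im}\,\zeta-4s^2\Delta^2\,{\rm Re}\,\zeta+O(s^3), \tag{14}$$

$$\zeta(a)=\langle\nu_e|\,e^{-iH_0a}\rho\, e^{iH_0a}\,(1-P)\,e^{iH_0a}Pe^{-iH_0a}\,|\nu_e\rangle .$$

Each frequency of $\zeta$ is a sum of two eigenvalues minus a sum of two eigenvalues. An accidental coincidence between such frequencies would make the ratio of the gaps a fraction with numerator and denominator at most four. Condition 1 forbids this.

For $\alpha\neq\beta$, the coefficient of $e^{2i(\lambda_\beta-\lambda_\alpha)a}$ in $\zeta$ is therefore $c_{\alpha\beta}\,e_\alpha^2(1-e_\beta^2)$. Put $w_\alpha=\Delta e_\alpha^2$, so that $\sum w_\alpha=\Delta$. The sine and cosine terms of (14) at this frequency give, respectively,

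$$w_\alpha-w_\beta\qquad\text{and}\qquad \Delta(w_\alpha+w_\beta)-2w_\alpha w_\beta .$$

Equality of the sine terms in the two models gives $\tilde w_\alpha=\epsilon(w_\alpha+t)$ for some $t$. Equality of the cosine terms then gives

$$t\,(2\Delta+w_\alpha+w_\beta+4t)=0$$

for all three pairs. By condition 2, $t=0$. Thus $\tilde e_\alpha^2=e_\alpha^2$ and $\tilde\Delta=\epsilon\Delta$.

The potentials are positive and their ratio is known, so the sign of $\Delta$ is known. It follows that $\epsilon=1$, and that $V_0$ and $V_1$ are fixed. The pair $(H_0,\nu_e)$ is now known up to a change of basis and a common energy shift. The same is then true of $(K,\nu_e)$, because $K=H_0-V_0P$. This gives the mass splittings and the $|U_{ej}|^2$. ∎

## 5 Future scenarios

A real line has a width, and the real crust is not homogeneous. We remove these two idealizations separately, for two flavors and a surface detector.

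### 5.1 A spectrum of unknown shape

Suppose that no energy is measured, so that

$$R(a)=b+\int C(k)\,\big[P_{2e}(k,a)-\sin^2\theta\big]\,dk .$$

The unknown function $C$ is continuous, not identically zero, and has compact support in $k>V_0$. For ⁷Be in rock, the last condition means $\Delta m^2\gtrsim2\times10^{-7}\ {\rm eV}^2$.

**Theorem 4.** *For a layered crust and $a_{\max}>a_1$, this rate determines $\theta$, $V_0$, $V_1$, $r_1$ and $C(k)$. Any spectral feature of known energy then gives $\Delta m^2$.*

*Proof.* For $a<a_1$,

$$R=b+\int\sin^2(\omega_0a)\,d\nu(\omega_0),\qquad d\nu=\frac{C(k)\,kS^2V_0}{\omega_0^2}\,dk .$$

This expression is entire in $a$, so it determines $b$ and $\nu$. Since $\omega_0$ increases with $k$ on the support, $\nu$ has a continuous density that is not identically zero.

Beyond $a_1$, put $z=1/\ell$. Then $2s=a_1^2z-1/z$ and $2a=a_1^2z+1/z$. By (8), the rate has the form

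$$\int e^{i\xi z+i\alpha/z}\,dM(\alpha,\xi), \tag{15}$$

which is analytic for $z\neq0$. The finite measure $M$ has compact support. Since $\xi$ is either $0$ or $\pm\omega_1a_1^2$, the support avoids some strip $0<|\xi|<\xi_0$. The part with $\xi=0$ is the average over $\chi$.

We claim that if an expression of this form vanishes identically, so does its $\xi=0$ part. Multiply it by $z^{-2}e^{-itz}$ and integrate along ${\rm Im}\,z=1$. Terms with $\xi>t$ give zero when the contour is closed upward. Terms with $\xi<t$ give the residue contribution

$$-2\pi i\sum_{j\ge0}\frac{(i\alpha)^j\,[i(\xi-t)]^{j+1}}{j!\,(j+1)!},$$

which is entire in $t$.

For $-\xi_0<t<0$, only the part with $\xi<0$ contributes, so its entire function vanishes identically. For $0<t<\xi_0$, only the $\xi=0$ part then remains. All its moments in $\alpha$ must vanish, which proves the claim.

By (8), the $\xi=0$ part of the rate is

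$${\rm const}+\int\Big[f(\omega_0)\cos\omega_0\ell-\tfrac14\sin^2\delta\,\cos2\omega_0\ell\Big]d\nu, \tag{16}$$

for some continuous $f$. Frequencies above the top of the support of $\nu$ come only from the last term. By (7), expression (16) is therefore not constant.

A model with $\tilde a_1>a_1$ would also have the form (15), with a constant $\xi=0$ part. The claim excludes this, so by symmetry $\tilde a_1=a_1$. The same high frequencies then show that $\sin^2\delta$ is the same function of $\omega_0$ in both models on some interval. We thus know the algebraic function

$$X\equiv\frac1{\omega_0^2\sin^2\delta}=\frac{1-2\gamma V_1/k+V_1^2/k^2}{S^2\Delta^2},\qquad k=\gamma V_0+\sqrt{\omega_0^2-S^2V_0^2}.$$

Over all its sheets, its only pole lies at $\omega_0^2=V_0^2$, which gives $V_0$. For large positive $\omega_0$,

$$X/X_\infty=1-2\gamma V_1/\omega_0+O(\omega_0^{-2}),$$

which gives $\gamma V_1$.

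If $\gamma V_1=0$, then $\theta=\pi/4$, and $X/X_\infty=1+V_1^2/(\omega_0^2-V_0^2)$ gives $V_1$. Otherwise $X$ is not rational in $\omega_0^2$, so it has a branch point at $\omega_0^2=S^2V_0^2$. This gives $S^2$, and with $\gamma V_1$ it gives $\theta$ and $V_1$. In both cases $\nu$ then gives $C(k)$. ∎

### 5.2 Three energies and a general crust

**Theorem 5.** *Let the Earth be piecewise analytic with positive surface density. The rates near the horizon at three distinct known energies determine $\Delta m^2$ and $\theta$. Each energy may have its own unknown $b$ and $C\neq0$.*

*Proof.* Expand $v=v_0+v_1u+v_2u^2+\dots$, and let $\omega_0$ refer to $v_0$. Put $y=\cos\omega_0x+y_1$. To leading order, (5) gives

$$y_1'=(\gamma k-v_0)\,v_1\left(2a^2x-\tfrac43x^3\right).$$

Integrating, we find at $x=a$

$$g=\frac{\sin\omega_0a}{\omega_0}+\tfrac4{15}(\gamma k-v_0)v_1a^5+O(a^7),$$

$$h=v_0g+v_1\left(\tfrac23a^3-\tfrac1{15}\omega_0^2a^5\right)+\tfrac8{15}v_2a^5+O(a^7).$$

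Define the observable coefficients $\tau_1,\tau_2$ by

$$\ln\frac{|R(a)-R(0)|}{a^2}={\rm const}+\tau_1a^2+\tau_2a^4+\dots$$

They do not depend on $b$ or $C$. Equation (6) gives

$$-3\tau_1=k^2-2\gamma v_0k+v_0^2-\frac{2v_1}{v_0},\qquad \tau_2+\frac{\tau_1^2}{10}=\frac8{15}\gamma v_1k+(\text{terms independent of }k).$$

The first expression is quadratic in $1/E$. Three energies therefore fix $\Delta m^2$, $\gamma v_0$ and $v_0^2-2v_1/v_0$. The second expression then fixes $\gamma v_1$. If $\gamma v_0=0$, then $\theta=\pi/4$. Otherwise we obtain in turn $v_1/v_0$, $v_0$ and $\gamma$. ∎

### 5.3 Experimental reach

The parameters in Theorem 1 are not equally accessible. For the JUNO values, $E=862$ keV and rock of density $2.6\ {\rm g/cm^3}$, one has $k\simeq0.217\ {\rm km^{-1}}$ and $V_0\simeq5\times10^{-4}\ {\rm km^{-1}}$. Since $|\omega_0-k|\le V_0$, the leading frequency alone gives $\Delta m^2$ with a bias below $0.25\%$, for every $\theta$ and every solar model.

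The mixing angle is much harder to reach. A density step of $0.3\ {\rm g/cm^3}$ gives $\delta\simeq2.5\times10^{-4}$, and (9) uses a relative effect of order $\delta^2$. This is beyond any planned detector. Even the averaged LMA effect on ⁷Be was estimated to reach only $2.3\sigma$ with 100 kton and five years [7].

Departures from spherical symmetry would also have to be modeled. We have not proved Theorem 2 for three flavors or for a line of finite width.

Within the stated hypotheses, no change in the Sun or in the Earth can exactly imitate a change in the mixing parameters.
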